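\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{MainLem}[MainThm]{Lemma}
\newtheorem{MainProp}[MainThm]{Proposition}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\PSL}{PSL}

\title[Entropy of Hilbert metrics and nearest points]{Entropy of Hilbert metrics via the nearest point projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tholozan proved that the Hilbert metric of a proper convex domain of $\RP^n$ has volume entropy at most $n-1$. We give a short elementary proof. The volume of a Hilbert ball is bounded by the Lebesgue measure of a set of pairs $(x,y)\in\R^n\times\R^n$. After rescaling $y$, the slices $x+y=\mathrm{const}$ of this set lie in explicit thin cylinders, and Fubini's theorem gives the bound $Ce^{(n-1)R}$ for $n\geq2$. The proof uses no affine spheres, no curvature and no approximation by polytopes.

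In an independent section we also shorten the proof of Tholozan's inequality between the Blaschke and Hilbert distances, on which his theorem about Hitchin representations in $\PSL(3,\R)$ rests.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{proper convex domain} of $\RP^n$ is a non-empty open set which is bounded and convex in some affine chart. Such a domain $\Omega$ carries a projectively invariant Finsler metric $h^H$, its Hilbert metric. For an ellipsoid this is the hyperbolic metric, whose balls of radius $R$ have volume of order $e^{(n-1)R}$. Tholozan \cite{Tholozan} showed that no domain has a larger exponential growth rate.

The difficulty is that $\partial\Omega$ may be very irregular. The two proofs known to us deal with this by replacing the Hilbert geometry with a more tractable object, either an affine sphere or a sequence of polytopes. Here we work with $\Omega$ itself, and reduce the theorem to a Euclidean estimate that requires no regularity.

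\subsection{A lemma on caps}

We write $\|\cdot\|$ for the Euclidean norm, $D$ for the closed unit ball of $\R^n$, and $|\cdot|$ for the Lebesgue measure of a set. The volume of the unit ball of $\R^k$ is $\omega_k$, with $\omega_0=1$. Given a non-empty compact convex set $K\subset\R^n$, put
\[\delta(x,y)=\max_{p\in K}\,\langle p-x,y\rangle\qquad(x\in K,\ y\in\R^n).\]
For fixed $y\neq 0$, the condition $\delta(x,y)\leq\eps$ cuts off a cap of $K$ of width $\eps/\|y\|$. Our main lemma says that, on average and up to a constant, these caps are no larger than those of a round ball.

\begin{MainLem}\label{l:caps}
For $0<\eps\leq1$, the set
\[E_\eps=\{(x,y)\in K\times\R^n \mid 2\leq\|y\|\leq4,\ \delta(x,y)\leq\eps\}\]
satisfies
\[|E_\eps|\leq\omega_{n-1}\,|K+4D|\;\eps^{(n+1)/2}.\]
\end{MainLem}

The proof consists in fixing $z=x+y$ and testing the maximum that defines $\delta$ at the point of $K$ nearest to $z$.

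\begin{rmk}
The substitution $z=x+y$ is Minty's \cite{Minty}. Carlier \cite{Carlier} and Carlier, Pegon and Tamanini \cite{CPT} used it to bound Fenchel--Young gaps, of which $\delta$ is an example, from below by a squared distance. That bound gives $|E_\eps|=O(\eps^{n/2})$, hence only an entropy at most $n$. The missing factor $\sqrt\eps$ comes from keeping the last term of \eqref{eq:key} below. Nearest points also underlie the approximation theorems of Dudley \cite{Dudley} and Bronshtein--Ivanov \cite{BI}.
\end{rmk}

\subsection{Volume entropy}

Let $\beta_x\subset T_x\Omega$ be the closed unit ball of the Hilbert metric at $x$, and let $B^H(o,R)$ be the metric ball of center $o$ and radius $R$. As in \cite{Tholozan}, volumes are computed with any \emph{uniform} volume form $\vol$. This means that, for some $A\geq1$,
\[A^{-1}\leq\vol_x(\beta_x)\leq A\qquad\text{for all }x\in\Omega.\]

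\begin{definition}
The \emph{volume entropy} of $h^H$ is
\[\Ent(h^H)=\limsup_{R\to+\infty}\frac1R\log\Vol\big(B^H(o,R)\big).\]
\end{definition}

The inequality $\Ent(h^H)\leq n-1$ was conjectured following the work of Colbois and Verovic \cite{CV}. Crampon \cite{Crampon} obtained it for strictly convex divisible domains, Berck, Bernig and Vernicos \cite{BBV} for $n=2$, and Vernicos \cite{Vernicos} for $n=3$.

Tholozan's proof of the general case compares $h^H$ with the Blaschke metric. Besides his comparison lemma, it uses the Cheng--Yau solution of a Monge--Amp\`ere equation \cite{CY}, Calabi's bound on the Ricci curvature \cite{Calabi}, a comparison theorem of Benoist and Hulin \cite{BH}, and Bishop's inequality. Vernicos and Walsh \cite{VW} found a second proof. They bound the volume of balls in a polytope in terms of its number of flags, and then adapt the polytopal approximation of Arya, da Fonseca and Mount \cite{AFM}.

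The work closest to ours is that of Faifman \cite{Faifman}, who treats unconditional domains by integrating the volume of the polar body, that is, the Holmes--Thompson density of the Funk metric. We start from the same integral. Where he applies a sharp inequality of Santal\'o type, we apply Lemma~\ref{l:caps}, which needs no symmetry.

\begin{MainThm}[Tholozan]\label{t:entropy}
For every proper convex domain $\Omega$ of $\RP^n$ and every uniform volume form,
\[\Ent(h^H)\leq n-1.\]
More precisely, for $n\geq2$ there is a constant $C_n$, depending only on $n$, such that for all $o\in\Omega$ and $R>0$,
\[\Vol\big(B^H(o,R)\big)\leq C_nA\,e^{(n-1)R}.\]
\end{MainThm}

Our proof of the entropy bound relies only on Fubini's theorem, Cramer's rule and the separation of a point from a convex set. John's ellipsoid is used at the very end, and only to make the constant independent of $\Omega$ and $o$.

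\subsection{The Blaschke distance and Hitchin representations}

We do not need the comparison lemma of \cite{Tholozan} for Theorem~\ref{t:entropy}. That lemma has a second application, however, so we give a short proof of it as well. Let $d^H$ and $d^B$ be the Hilbert and Blaschke distances.

\begin{MainProp}[Tholozan, Hildebrand]\label{p:comparison}
On every proper convex domain,
\[d^B<d^H+\log2.\]
\end{MainProp}

Tholozan proved this with the constant $1$. The constant $\log2$ is due to Hildebrand \cite{Hildebrand}, who obtains a finer inequality.

Let $\Gamma$ be the fundamental group of a closed oriented surface of genus at least $2$. A representation $\rho:\Gamma\to\PSL(3,\R)$ is \emph{Hitchin} if it is injective and acts properly discontinuously and cocompactly on a proper convex domain $\Omega_\rho\subset\RP^2$. Its length spectrum is
\[L_\rho(\gamma)=\lim_{m\to+\infty}\frac1m\, d^H\big(x,\rho(\gamma)^mx\big).\]
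The length spectrum $L_j$ of a Fuchsian representation $j:\Gamma\to\PSL(2,\R)$ is defined in the same way on the hyperbolic plane.

\begin{MainThm}[Tholozan]\label{t:hitchin}
If $\rho$ is Hitchin and $\Omega_\rho$ is not an ellipse, then $L_\rho\geq\lambda L_j$ for some $\lambda>1$ and some Fuchsian representation $j$.
\end{MainThm}

The deduction of this theorem from Proposition~\ref{p:comparison} is Tholozan's, and we recall it only for completeness.

\subsection{Content of the article}

Section~\ref{s:polar} relates the Hilbert metric to polar bodies. Section~\ref{s:main} proves Lemma~\ref{l:caps} and Theorem~\ref{t:entropy}. Section~\ref{s:blaschke}, which is independent of that proof, deals with Proposition~\ref{p:comparison} and Theorem~\ref{t:hitchin}.

\section{Hilbert metric and polar bodies}\label{s:polar}

Fix $\Omega$ and $o\in\Omega$. Choose an affine chart in which $K=\overline\Omega$ is compact, and translate and dilate so that
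\[o=0\qquad\text{and}\qquad D\subset K.\]

\subsection{The Hilbert metric}

If $a,x,x',b$ lie in this order on a line, with $x,x'\in\Omega$ and $a,b\in\partial\Omega$, then
\[d^H(x,x')=\frac12\log\frac{\|x'-a\|\,\|b-x\|}{\|x-a\|\,\|b-x'\|}.\]
The corresponding norm of a vector $v\neq0$ at $x$ is $\frac12(1/t_++1/t_-)$, where $t_\pm>0$ are determined by $x\pm t_\pm v\in\partial\Omega$. In particular,
\begin{equation}\label{eq:unit}
x+v\in K\ \text{ and }\ x-v\in K\quad\Longrightarrow\quad v\in\beta_x.
\end{equation}

\subsection{Polar bodies}

The \emph{polar body} of $K$ at a point $x\in\Omega$ is
\[K^x=\{y\in\R^n\mid\delta(x,y)\leq1\}.\]
It is a compact convex neighbourhood of $0$. Since a point outside $K$ is strictly separated from $K$ by a hyperplane,
\begin{equation}\label{eq:bipolar}
\langle v,y\rangle\leq1\ \text{ for all }y\in K^x\quad\Longrightarrow\quad x+v\in K.
\end{equation}

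We need two standard facts. The first is a crude inequality of Mahler type, proved by the classical choice of a basis of maximal determinant.

\begin{proposition}\label{p:density}
Let $c_n=n!\,(n/2)^n$. For every Borel set $U\subset\Omega$,
\[\Vol(U)\leq c_nA\int_U|K^x|\,dx.\]
\end{proposition}

\begin{proof}
The density of $\vol$ at $x$ is at most $A/|\beta_x|$, so it suffices to show that $|\beta_x|\,|K^x|\geq1/c_n$.

Choose $y_1,\dots,y_n\in K^x$ maximizing $\Delta=\lvert\det(y_1,\dots,y_n)\rvert$. The simplex with vertices $0,y_1,\dots,y_n$ lies in $K^x$, so $|K^x|\geq\Delta/n!$. By Cramer's rule and maximality, every $y\in K^x$ is a combination of the $y_i$ with coefficients in $[-1,1]$. Hence each $v$ in the parallelepiped
\[P=\{v\mid\ \lvert\langle v,y_i\rangle\rvert\leq1/n\text{ for all }i\}\]
satisfies $\lvert\langle v,y\rangle\rvert\leq1$ for all $y\in K^x$. By \eqref{eq:bipolar} and \eqref{eq:unit}, $P\subset\beta_x$. Thus $|\beta_x|\geq|P|=(2/n)^n/\Delta$.
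\end{proof}

\begin{proposition}\label{p:radius}
If $x\in B^H(0,R)$ and $y\in K^x$, then $\|y\|\leq e^{2R}$.
\end{proposition}

\begin{proof}
Write $x=(1-s)b$ with $b\in\partial\Omega$ and $0<s\leq1$. The formula for $d^H$ gives
\[e^{2R}\geq\frac{\|b\|}{\|b-x\|}=\frac1s.\]
By convexity, $K$ contains $(1-s)b+sD=x+sD$. So $1\geq\delta(x,y)\geq s\|y\|$.
\end{proof}

\section{Volume of caps and volume of balls}\label{s:main}

\subsection{Proof of the main lemma}

The map $(x,y)\mapsto(x,x+y)$ preserves Lebesgue measure. By Fubini's theorem,
\[|E_\eps|=\int_{K+4D}|S_z|\,dz,\qquad\text{where }S_z=\{x\mid(x,z-x)\in E_\eps\}.\]
Fix $z$ such that $S_z\neq\emptyset$, and let $p$ be the point of $K$ nearest to $z$. Every $x\in S_z$ satisfies
\begin{equation}\label{eq:key}
\eps\ \geq\ \delta(x,z-x)\ \geq\ \langle p-x,z-x\rangle\ =\ \|p-x\|^2+\langle p-x,z-p\rangle.
\end{equation}
The last term is non-negative. Indeed, it is the derivative at $t=0$ of $\frac12\|z-p-t(x-p)\|^2$, and this function attains its minimum over $[0,1]$ at $t=0$. So both terms on the right of \eqref{eq:key} lie in $[0,\eps]$. In particular,
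\[\|z-p\|\geq\|z-x\|-\|p-x\|\geq2-\sqrt\eps\geq1.\]
The unit vector $\nu=(z-p)/\|z-p\|$ is therefore well defined, and
\[\|p-x\|\leq\sqrt\eps,\qquad0\leq\langle p-x,\nu\rangle\leq\eps.\]
As $p$ and $\nu$ depend only on $z$, the slice $S_z$ lies in a cylinder of radius $\sqrt\eps$ and height $\eps$. Hence $|S_z|\leq\omega_{n-1}\eps^{(n+1)/2}$, and integrating over $K+4D$ proves Lemma~\ref{l:caps}.\qed

\subsection{Proof of Theorem~\ref{t:entropy}}

Propositions~\ref{p:density} and~\ref{p:radius} give
\[\Vol\big(B^H(0,R)\big)\leq c_nA\,|X|,\]
where
\[X=\{(x,y)\in K\times\R^n\mid\|y\|\leq e^{2R},\ \delta(x,y)\leq1\}.\]
The part of $X$ where $\|y\|\leq2$ has measure at most $|K|\,|2D|$. For an integer $k\geq0$, let $X_k$ be the part where $2^{k+1}\leq\|y\|\leq2^{k+2}$. It is empty if $2^k>e^{2R}$. Since $\delta$ is positively homogeneous in $y$, the map $(x,y)\mapsto(x,2^{-k}y)$ sends $X_k$ into $E_{2^{-k}}$. By Lemma~\ref{l:caps},
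\[|X_k|\leq2^{kn}\,|E_{2^{-k}}|\leq\omega_{n-1}|K+4D|\;2^{k(n-1)/2}.\]
Summing over $k$, we obtain
\begin{equation}\label{eq:final}
\Vol\big(B^H(0,R)\big)\leq c_nA\Big(|K|\,|2D|+\omega_{n-1}|K+4D|\sum_{1\leq2^k\leq e^{2R}}2^{k(n-1)/2}\Big).
\end{equation}
For $n=1$ the sum is at most $1+3R$. For $n\geq2$ it is geometric with ratio at least $\sqrt2$ and last term at most $e^{(n-1)R}$, so it is at most $4e^{(n-1)R}$. In both cases,
\[\Ent(h^H)\leq n-1.\]

To get a constant depending only on $n$, it is enough to apply \eqref{eq:final} in a chart where $o=0$ and $D\subset K\subset nD$. This normalization is classical, and we recall why it is possible. John's theorem \cite{John} states that every compact convex set with non-empty interior has an affine image lying between $\frac1nD$ and $D$. Applied to the polar body $K^0$, it gives an interior point $q$ of $K^0$ and an invertible matrix $M$ with
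\[\tfrac1nD\subset M(K^0-q)\subset D.\]
We have $\langle x,q\rangle<1$ on $K$. So the projective map
\[g(x)=\frac{(M^{\top})^{-1}x}{1-\langle x,q\rangle}\]
fixes $0$ and sends $K$ to a compact convex set. For $x\in K$, the inequality $\langle g(x),y\rangle\leq1$ is equivalent to $\langle x,M^{-1}y+q\rangle\leq1$. The polar body of $g(K)$ at $0$ is thus $M(K^0-q)$, and taking polars gives $D\subset g(K)\subset nD$. The Hilbert metric and the constant $A$ do not depend on the chart, so the proof is complete.\qed

\section{The Blaschke distance and surface group representations}\label{s:blaschke}

By a theorem of Cheng and Yau \cite{CY}, the convex cone over $\Omega$ contains a hyperbolic affine sphere asymptotic to its boundary. This is the image of a smooth map $\xi:\Omega\to\R^{n+1}\setminus\{0\}$ with $[\xi(x)]=x$. The \emph{Blaschke metric} $h^B$ is defined by requiring that, for every smooth curve $c$ in $\Omega$,
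\begin{equation}\label{eq:blaschke}
(\xi\circ c)''\equiv h^B(c',c')\,\xi\circ c\quad\text{modulo }d\xi(T_c\Omega).
\end{equation}
It is a projectively invariant Riemannian metric (see \cite{BH}).

\subsection{Proof of Proposition~\ref{p:comparison}}

Like Tholozan, we bound the Blaschke length of a segment. Concavity replaces his use of the Benoist--Hulin theorem and of a blow-up argument.

Parametrize a chord of $\Omega$ by $c(t)=[v(t)]$, where $v(t)=e^t\mathbf e_++e^{-t}\mathbf e_-$ and the vectors $\mathbf e_\pm$ lie on the boundary of the cone. Then $t$ is a Hilbert arc length parameter. Write $v=w\cdot(\xi\circ c)$ with $w:\R\to(0,\infty)$. Comparing the components along $\xi\circ c$ in the identity $v''=v$, we get from \eqref{eq:blaschke}
\[h^B(c',c')=1-\frac{w''}{w}=1-f^2+f',\qquad\text{where }f=-\frac{w'}w.\]
In particular $w''<w$.

We claim that $|f|<1$. Consider $e^tw(t)$ as a function of $s=e^{2t}\in(0,\infty)$. Its first two derivatives in $s$ are $\frac12e^{-t}(w+w')$ and $\frac14e^{-3t}(w''-w)$. It is thus positive and strictly concave on $(0,\infty)$, which forces its derivative to be positive. Hence $w+w'>0$. Replacing $t$ by $-t$ gives $w-w'>0$, and the claim follows.

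By the inequality of arithmetic and geometric means,
\[\sqrt{h^B(c',c')}\leq\frac12\left(1+|f|+\frac{1-f^2+f'}{1+|f|}\right)=1+\frac{f'}{2(1+|f|)}.\]
Integrating from $t_1$ to $t_2\geq t_1$ and using $|f|<1$, we conclude that
\[d^B\big(c(t_1),c(t_2)\big)-(t_2-t_1)\leq\int_{f(t_1)}^{f(t_2)}\frac{dr}{2(1+|r|)}<\int_{-1}^1\frac{dr}{2(1+|r|)}=\log2.\]
Any two points of $\Omega$ lie on a chord, so this proves the proposition.\qed

\subsection{Proof of Theorem~\ref{t:hitchin}}

We follow \cite{Tholozan}. The following classical fact is used: for $n=2$, the Gauss curvature $\kappa$ of $h^B$ satisfies $\kappa\geq-1$, and $\kappa\equiv-1$ only if the domain is an ellipse (see \cite{Calabi,Loftin,BH}).

By uniformization, $h^B=e^{2\sigma}h^P$ on the closed surface $\Omega_\rho/\rho(\Gamma)$, where $h^P$ has curvature $-1$. Let $j$ be the holonomy of $h^P$, and let $\Delta_P$ be its Laplacian. Then
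\[\Delta_P\sigma=-1-\kappa e^{2\sigma}\leq e^{2\sigma}-1.\]
Evaluating at a minimum of $\sigma$ shows that $\sigma\geq0$. Hence $\Delta_P\sigma\leq C\sigma$ for some $C>0$, and by the strong maximum principle either $\sigma\equiv0$ or $\min\sigma>0$. The first case is excluded because $\Omega_\rho$ is not an ellipse.

Let $\lambda=e^{\min\sigma}>1$, and let $d^P$ be the distance on $\Omega_\rho$ defined by the lift of $h^P$. Proposition~\ref{p:comparison} gives
\[\lambda\,d^P\leq d^B<d^H+\log2.\]
Apply this to the points $x$ and $\rho(\gamma)^mx$, divide by $m$ and let $m\to+\infty$. This yields $\lambda L_j(\gamma)\leq L_\rho(\gamma)$.\qed

\end{document}
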